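\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\para#1{\par\medskip\textbf{#1}\addtocounter{theorem}{1}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand\bG{\mathbf G}
\newcommand\Fq{{\mathbf F}_q}
\newcommand\BZ{\mathbf Z}
\newcommand\Fg{\mathfrak g}
\newcommand\Ft{\mathfrak t}
\newcommand\Fu{\mathfrak u}
\newcommand\Fl{\mathfrak l}
\newcommand\Fm{\mathfrak m}
\newcommand\Fn{\mathfrak n}
\newcommand\Fp{\mathfrak p}
\newcommand\Fv{\mathfrak v}
\newcommand\Fz{\mathfrak z}
\newcommand\CO{\mathcal O}
\newcommand\CW{\mathcal W}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\iv{^{-1}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
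\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Sh{\operatorname{Sh}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\treg{\Ft^*_{\mathrm{reg}}}
\newcommand\grs{\Fg^*_{\mathrm{rs}}}

\begin{document}

\title{Character tables of reductive groups\\ over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a reductive group scheme and $\Fq$ a finite field of characteristic $p$.
Stasinski and Vera-Gajardo showed that $\bG(W_2(\Fq))$ and $\bG(\Fq[t]/t^2)$ have the same character degrees if $p$ is very good.
We prove that these groups have the same character table for all odd $p$, bad primes included, with the possible exception of type $G_2$ with $p=3$.
More generally, the character table over a local principal ideal ring of length $r$ depends only on the quotient ring of length $r-1$, compatibly with Shintani descent.
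For $p=2$ the result is true for $GL_n$ and false for $Sp_{2n}$.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $\bG$ be a reductive group scheme over the ring of Witt vectors of a finite field $\Fq$ of characteristic $p$.
The values of the irreducible characters of $\bG(\Fq)$ are the object of Lusztig's theory of almost characters and character sheaves.
The groups $\bG(\mathbf F_{q^m})$ are studied there for all $m$ together, by means of Shintani descent.
For instance, Shoji [Sh] determined the scalars in Lusztig's conjecture for $Sp_{2n}$ with $p=2$ by passing to $\bG(\mathbf F_{q^2})$ and using the results of Kawanaka [K] and Lusztig [L2] on $\bG(\mathbf F_{q^2})/\bG(\Fq)$.

Lusztig [L3], [L4] proposed to extend this theory to finite local rings.
A new question then arises, namely how the characters depend on the ring.
Already in length two there are two rings, $\Fq[t]/t^2$ and $W_2(\Fq)$.
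The first gives a semidirect product of $\bG(\Fq)$ with its Lie algebra, and the second gives an extension which does not split in general.
Onn [O] conjectured that the character degrees of $GL_n$ depend only on $q$ and on the length of the ring.
In length two, the equality of degrees was proved by Singla [Si] for $GL_n$, by Stasinski and Vera-Gajardo [SV] for reductive groups with $p$ very good, and by Stasinski [St] for $SL_n$.
Hadas [H] obtained it for any given length when $p$ is large enough.
These theorems compare the group algebras, and they do not compare the values of the characters.

In this paper we compare the values.
Let $R,R'$ be rings of length $r$ whose quotients of length $r-1$ are isomorphic.
We construct a bijection $\bG(R)\to\bG(R')$ under which the irreducible characters of the two groups become the same functions.
It is defined over all extensions of the residue field at once, and it respects Shintani descent.
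In particular $\bG(\BZ/p^2)$ and $\bG(\mathbf F_p[t]/t^2)$ have the same character table.
The result holds for all odd $p$, except possibly for $G_2$ with $p=3$, and for $GL_n$ it holds for all $p$.
For $Sp_{2n}$ with $p=2$ we show that the two tables are different.
We leave open the case of $G_2$ with $p=3$ and the general case with $p=2$.
We also do not construct character sheaves, or compute the tables.
The theorem only transfers the computation from one ring to the other.

The proof rests on a polynomial cocycle of $\bG(W_2(k))$ on the dual $\Fg^*$ of the Lie algebra, where $k$ is an algebraic closure of $\Fq$.
The cocycle converts representations of $\bG(R)$ into representations of $\bG(R')$.
The essential point is that its differential is a coboundary.
This forces it to be the $p$-th power of a linear form on the fixed space of any element, and this linear form singles out a lift of the element to $W_2(k)$.
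The use of a Borel subgroup whose nilradical is killed by a given element of $\Fg^*$ comes from [SV].
The cohomology class of the extension $GL_n(W_2(k))\to GL_n(k)$ was studied by van der Kallen [vdK].
To reach the bad primes we combine Lusztig's dimension count for the Grothendieck--Springer map [L1] with the familiar reduction to rank one outside a subset of codimension two (see e.g.\ [N]).

\section{Statement of the results}

\para{1.1.}
Let $k$ be an algebraic closure of $\Fq$, and put $\Lambda_m=W(\mathbf F_{q^m})$ and $\Lambda=\Lambda_1$.
Let $\bG$ be a reductive group scheme over $\Lambda$, with connected fibres.
We put $G=\bG(k)$, and denote by $\Fg$ its Lie algebra.
All the Frobenius maps relative to $\Fq$ are written as $F$.

By a \emph{ring of length $r$} we mean a commutative local principal ideal ring $R$ with residue field $\Fq$, whose maximal ideal $\Fp$ satisfies $\Fp^r=0\ne\Fp^{r-1}$.
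It is naturally a $\Lambda$-algebra.
Put $R_m=R\otimes_\Lambda\Lambda_m$ and $R_\infty=\bigcup_mR_m$.
By Greenberg [G], $\Gamma=\bG(R_\infty)$ is a connected algebraic group over $k$ defined over $\Fq$, and $\Gamma^{F^m}=\bG(R_m)$.

Two rings $R,R'$ of length $r\ge2$ are said to be \emph{adjacent} if an isomorphism of $\Lambda$-algebras $R/\Fp^{r-1}\simeq R'/{\Fp'}^{r-1}$ is given.
We denote this common quotient by $A$, and put $\Gamma'=\bG(R'_\infty)$.
The rings $\Fq[t]/t^2$ and $W_2(\Fq)$ are adjacent.

\para{1.2.}
We fix the convention for Shintani descent.
Let $\chi$ be an $F$-stable irreducible character of $\Gamma^{F^m}$, afforded by a complex representation $(\rho,V)$.
Choose $\sigma\in GL(V)$ such that $\sigma\rho(\gamma)\sigma\iv=\rho(F(\gamma))$ for all $\gamma$.
By Lang's theorem, any $y\in\Gamma^F$ can be written as $y=\gamma\iv F^m(\gamma)$ with $\gamma\in\Gamma$.
Then $\gamma F(\gamma)\iv\in\Gamma^{F^m}$, and
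\begin{equation*}
\tag{1.2.1}
\Sh(\chi)(y)=\Tr\bigl(\rho(\gamma F(\gamma)\iv)\sigma,\,V\bigr)
\end{equation*}
is a class function on $\Gamma^F$.
It depends on $\sigma$ only through a scalar.

We consider the following condition on $G$.
\par\medskip\noindent
(1.2.2) \ Either $G\simeq GL_n$, or $p\ge5$, or $p=3$ and $G$ has no factor of type $G_2$.
\par\medskip\noindent
No assumption is made on $q$ or on the center of $G$, and $\bG$ need not be split.

\begin{theorem}
Assume that $G$ satisfies (1.2.2), and let $R,R'$ be adjacent rings.
There exist a bijection $\theta:\Gamma\to\Gamma'$, commuting with $F$ and with the reduction maps to $\bG(A_\infty)$, and bijections
\[
\Irr\Gamma^{F^m}\to\Irr{\Gamma'}^{F^m},\qquad\chi\mapsto\chi'\qquad(m\ge1),
\]
with the following properties.
\begin{enumerate}
\item $\chi'(\theta(\gamma))=\chi(\gamma)$ for any $\chi\in\Irr\Gamma^{F^m}$ and any $\gamma\in\Gamma^{F^m}$.
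\item If $\chi$ is $F$-stable, then so is $\chi'$, and for suitable choices of $\sigma$ we have $\Sh(\chi')(\theta(y))=\Sh(\chi)(y)$ for any $y\in\Gamma^F$.
\end{enumerate}
\end{theorem}

\para{1.4.}
Irreducible characters separate conjugacy classes.
Hence $\theta$ induces a bijection between the classes of $\bG(R_m)$ and those of $\bG(R'_m)$, and the two groups have the same character table.
In particular $\chi\mapsto\chi'$ preserves the multiplicities in tensor products.
Since one map $\theta$ serves for all $m$, it also preserves the multiplicities in restrictions from $\bG(R_{mn})$ to $\bG(R_m)$.
For example, $\chi$ and $\chi'$ occur equally often in $\Ind_{\bG(R)}^{\bG(R_2)}1$ and in $\Ind_{\bG(R')}^{\bG(R'_2)}1$.

\begin{cor}
Assume that $G$ satisfies (1.2.2).
\begin{enumerate}
\item The groups $\bG(W_2(\Fq))$ and $\bG(\Fq[t]/t^2)$ have the same character table.
\item Each $g\in\bG(\Fq)$ has a lift to $\bG(W_2(\Fq))$ whose centralizer maps onto the centralizer of $g$ in $\bG(\Fq)$.
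\end{enumerate}
\end{cor}

\begin{proof}
Take $R=\Fq[t]/t^2$ and $R'=W_2(\Fq)$.
Then (i) is contained in 1.4.
We have $\Gamma^F=\Fg^F\rtimes G^F$, and we regard $g$ as an element of $\Gamma^F$.
Its centralizer has order $|(\Fg^F)^g|\,|Z_{G^F}(g)|$.
By the orthogonality relations, the centralizer of $\theta(g)$ has the same order.
It meets the kernel of the reduction map in a group of order $|(\Fg^F)^g|$, and (ii) follows.
\end{proof}

The situation is different for the symplectic groups with even characteristic.

\begin{theorem}
Assume that $p=2$ and $n\ge1$.
Then $Sp_{2n}(W_2(\Fq))$ has strictly fewer real valued irreducible characters than $Sp_{2n}(\Fq[t]/t^2)$.
\end{theorem}

\begin{remark}
The groups in Corollary 1.5 are not isomorphic in general, see [St, \S6] for $SL_n$ with $p\ge5$.
In the definition of adjacency, $r-1$ cannot be replaced by $r-2$.
Indeed, for $p$ odd the unit group of $\BZ/p^3$ is cyclic, while that of $\mathbf F_p[t]/t^3$ is not.
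\end{remark}

\section{Cocycles on the dual of the Lie algebra}

\para{2.1.}
Put $\wh G=\bG(W_2(k))$.
We use the following facts from [G], see also [SV, \S2].
$\wh G$ is a connected affine algebraic group defined over $\Fq$.
The reduction map $\wh G\to G$ is a smooth surjective homomorphism, and its kernel $K$ is a vector group.
The elements of $K$ are $\ve(Y)=1+pY$ with $Y\in\Fg$, and the coordinates on $K$ are the $p$-th powers of the coordinates of $Y$.
We let $\wh G$ act on $\Fg$ and $\Fg^*$ through $G$.
Then $a\ve(Y)a\iv=\ve(\Ad(a)Y)$ for $a\in\wh G$.

It follows that
\[
\langle\beta,\ve(Y)\rangle=\beta(Y)^p
\]
defines a $\wh G$-invariant regular function on $\Fg^*\times K$, which is a homomorphism in the second variable.
It is a linear combination of the $p$-th powers of the coordinates of $\beta$.
In particular its differential with respect to $\beta$ is zero.

\para{2.2.}
For a closed subgroup $H$ of $G$, we denote by $\wt H$ its inverse image in $\wh G$.
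Let $\Sigma$ be an $H$-stable locally closed subvariety of $\Fg^*$.
A \emph{cocycle} for $(H,\Sigma)$ is a regular function $\vf$ on $\wt H\times\Sigma$ such that
\begin{equation*}
\tag{2.2.1}
\vf(ab,\beta)=\vf(a,b\beta)+\vf(b,\beta),\qquad
\vf(x,\beta)=\langle\beta,x\rangle
\end{equation*}
for $a,b\in\wt H$, $x\in K$, $\beta\in\Sigma$.
The difference of two such cocycles descends to $H\times\Sigma$, and is a $1$-cocycle of $H$ with values in $k[\Sigma]$ in the usual sense.
For a function $f$ on $\Sigma$ we put $\partial f(a,\beta)=f(a\beta)-f(\beta)$.

We regard $1$-forms on $\Fg^*$ as maps $\Fg^*\to\Fg$.
Let $\Phi$ be a cocycle for $G$ and an open subset of $\Fg^*$, and let $d\Phi(a,\beta)\in\Fg$ be the differential of $\Phi(a,\cdot)$ at $\beta$.
By 2.1 it depends only on the image of $a$ in $G$, and we have
\begin{equation*}
\tag{2.2.2}
d\Phi(ab,\beta)=\Ad(b)\iv d\Phi(a,b\beta)+d\Phi(b,\beta).
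\end{equation*}
A \emph{twisting pair} for $G$ consists of a cocycle $\Phi$ for $(G,\Fg^*)$ and a morphism $\xi:\Fg^*\to\Fg$ such that
\begin{equation*}
\tag{2.2.3}
d\Phi(a,\beta)=\Ad(a)\iv\xi(a\beta)-\xi(\beta)\qquad(a\in\wh G,\ \beta\in\Fg^*).
\end{equation*}
In other words, it is a $\wh G$-equivariant $\mathbf G_a$-torsor on $\Fg^*$ with an invariant connection, on which $K$ acts through $\langle\ ,\ \rangle$, together with a trivialization.
If $(\Phi,\xi)$ is a twisting pair, then so is $(\Phi+\partial f,\xi+df)$ for any $f\in k[\Fg^*]$.

\begin{prop}
If $G$ satisfies (1.2.2), then there exists a twisting pair for $G$.
\end{prop}

We postpone the proof to Sections 4 and 5, and first deduce Theorem 1.3 from it.
The proposition is used only through the next lemma.

\begin{lemma}
Assume that $G$ has a twisting pair.
Then there exist a function $\Psi:\wh G\times\Fg^*\to k$ and a set-theoretic section $\delta:G\to\wh G$ of the reduction map, commuting with $F$, such that
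\begin{enumerate}
\item $\Psi(ab,\beta)=\Psi(a,b\beta)+\Psi(b,\beta)$ and $\Psi(\ve(Y),\beta)=\beta(Y)$,
\item $\Psi(F(a),F(\beta))=\Psi(a,\beta)^q$,
\item $\Psi(\delta(g),\beta)=0$ whenever $g\beta=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions (2.2.1) and (2.2.3) form a system of inhomogeneous linear equations for $\Phi$ and $\xi$, defined over $\Fq$.
So we may take a solution defined over $\Fq$.
Passing to homogeneous components, we may also assume that $\Phi$ has degree $p$ and $\xi$ has degree $p-1$ in $\beta$.
Put $\Psi=\Phi^{1/p}$.
Then (i) and (ii) hold.

Let $a\in\wh G$, and let $E\subset\Fg^*$ be the space of vectors fixed by $a$.
For $\beta,\beta'\in E$, (2.2.3) gives
\[
\beta'(d\Phi(a,\beta))=(a\beta')(\xi(\beta))-\beta'(\xi(\beta))=0.
\]
Thus the restriction of $\Phi(a,\cdot)$ to $E$ is a homogeneous polynomial of degree $p$ with zero differential.
It is therefore the $p$-th power of a linear form, that is, $\Psi(a,\cdot)$ is linear on $E$.

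Now take $g\in G$, and let $m$ be minimal such that $F^m(g)=g$.
Choose a lift $a\in\wh G^{F^m}$ of $g$.
The linear form $\Psi(a,\cdot)$ on $E$ is defined over $\mathbf F_{q^m}$ by (ii).
Hence it is given by $\beta\mapsto-\beta(Y)$ for some $Y\in\Fg^{F^m}$.
The element $\delta(g)=a\ve(Y)$ satisfies (iii).
We make this choice for one $g$ in each $F$-orbit, and extend $\delta$ so that it commutes with $F$.
\end{proof}

\section{From $\bG(R)$ to $\bG(R')$}

\para{3.1.}
In this section we prove Theorem 1.3, assuming Proposition 2.3.
We begin by relating the two rings.
Choose generators $\varpi,\varpi'$ of $\Fp,\Fp'$ having the same image in $A$.
Since $R=\Lambda[\varpi]$ and $p\in\Fp$, there is a polynomial $P\in\Lambda[t]$ with constant term $p$ such that $P(\varpi)=0$.
The ring $\Lambda[t]/(t^r,P)$ is local, and its maximal ideal is generated by $t$.
So it has length at most $r$, and it is equal to $R$.
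Since $P(\varpi')$ vanishes in $A$, we have $P(\varpi')=c\,{\varpi'}^{r-1}$ for some $c\in\Fq$.

Let $S=R\times_{\Fq}W_2(\Fq)$ be the fibre product over the residue field.
The homomorphism $\Lambda[t]\to S$, $t\mapsto(\varpi,0)$, sends $P$ to $(0,p)$, and so it is surjective.
Its kernel consists of the elements of $(t^r,P)$ whose constant term is divisible by $p^2$, hence it is the ideal $(t^r,tP,pP)$.
This ideal is killed by $t\mapsto\varpi'$.
We obtain a homomorphism $S\to R'$, compatible with the maps to $A$, such that
\begin{equation*}
\tag{3.1.1}
(\varpi^{r-1},0)\mapsto{\varpi'}^{r-1},\qquad(0,p)\mapsto c\,{\varpi'}^{r-1}.
\end{equation*}

\para{3.2.}
We have $\bG(S_\infty)=\Gamma\times_G\wh G$, which is a connected algebraic group.
The map $S\to R'$ induces a homomorphism commuting with $F$,
\[
\Gamma\times_G\wh G\to\Gamma',\qquad(\gamma,a)\mapsto\gamma*a,
\]
and $\gamma$, $\gamma*a$ have the same image in $\bG(A_\infty)$.
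As $\bG$ is smooth, $\Gamma\to\bG(A_\infty)$ is surjective, and its kernel consists of the elements $e(Y)=1+\varpi^{r-1}Y$ with $Y\in\Fg$.
We define $e'(Y)\in\Gamma'$ in the same way.
By (3.1.1),
\begin{equation*}
\tag{3.2.1}
e(Y)*\ve(Y')=e'(Y+cY').
\end{equation*}
It follows that the kernel of $*$ consists of the pairs $(e(-cY),\ve(Y))$.

Let $\Psi$ and $\delta$ be as in Lemma 2.4, and write $\bar\gamma$ for the image of $\gamma\in\Gamma$ in $G$.
We define
\[
\theta(\gamma)=\gamma*\delta(\bar\gamma).
\]
Then $\theta$ commutes with $F$ and with the maps to $\bG(A_\infty)$, and $\theta(\gamma e(Y))=\theta(\gamma)e'(Y)$.
Hence $\theta$ is bijective.
In particular $*$ is surjective on $F^m$-fixed points.

\para{3.3.}
Fix a non-trivial character $\psi$ of the additive group $\Fq$, and let $\psi_m$ be its composite with the trace map $\mathbf F_{q^m}\to\Fq$.
Let $(\rho,V)$ be a representation of $\Gamma^{F^m}$.
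We have $V=\bigoplus_\beta V_\beta$, where $\beta$ runs over $(\Fg^*)^{F^m}$ and $e(Y)$ acts on $V_\beta$ by $\psi_m(\beta(Y))$.
Moreover $\rho(\gamma)V_\beta=V_{\bar\gamma\beta}$.
For an $F^m$-fixed pair $(\gamma,a)\in\Gamma\times_G\wh G$, we put
\begin{equation*}
\tag{3.3.1}
\rho'(\gamma*a)v=\psi_m\bigl(c\,\Psi(a,\beta)\bigr)\,\rho(\gamma)v\qquad(v\in V_\beta).
\end{equation*}
Here $\Psi(a,\beta)\in\mathbf F_{q^m}$ by Lemma 2.4 (ii).
By Lemma 2.4 (i), the right hand side defines an action of the pairs $(\gamma,a)$, in which $(e(-cY),\ve(Y))$ acts trivially.
Thus $\rho'$ is a representation of ${\Gamma'}^{F^m}$ on $V$, and $e'(Y)$ acts on $V_\beta$ by $\psi_m(\beta(Y))$.

Conversely, given a representation $\rho'$, one can solve (3.3.1) for $\rho(\gamma)$.
The result does not depend on $a$, by (3.2.1), and it is a representation of $\Gamma^{F^m}$.
So $\rho\mapsto\rho'$ is an isomorphism of categories, and it gives a bijection $\chi\mapsto\chi'$ of irreducible characters.

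Only the $\beta$ fixed by $\bar\gamma$ contribute to the trace of $\rho'(\theta(\gamma))$.
For these we have $\Psi(\delta(\bar\gamma),\beta)=0$ by Lemma 2.4 (iii).
Hence $\chi'(\theta(\gamma))=\chi(\gamma)$, which is the statement (i) of the theorem.

\para{3.4.}
Assume that $\chi$ is $F$-stable, and let $\sigma$ be as in 1.2.
Then $\sigma V_\beta=V_{F(\beta)}$.
Since $c\in\Fq$, Lemma 2.4 (ii) shows that $\sigma\rho'(\gamma')\sigma\iv=\rho'(F(\gamma'))$ for all $\gamma'\in{\Gamma'}^{F^m}$.
So $\chi'$ is $F$-stable, and we use the same $\sigma$ to define $\Sh(\chi')$.

Let $y\in\Gamma^F$.
By Lang's theorem there exists $(\gamma,b)\in\Gamma\times_G\wh G$ such that
\[
\gamma\iv F^m(\gamma)=y,\qquad b\iv F^m(b)=\delta(\bar y).
\]
Put $x=\gamma F(\gamma)\iv$ and $a=bF(b)\iv$.
Then (1.2.1) reads
\[
\Sh(\chi)(y)=\Tr(\rho(x)\sigma),\qquad\Sh(\chi')(\theta(y))=\Tr(\rho'(x*a)\sigma).
\]
The space $V_\beta$ contributes to these traces only if $aF(\beta)=\beta$, and the two contributions differ by the factor $\psi_m(c\,\Psi(a,F(\beta)))$.
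We show that this factor is $1$.

Write $\beta=b\beta_0$.
The equations $aF(\beta)=\beta$ and $F^m(\beta)=\beta$ imply that $F(\beta_0)=\beta_0$ and $\bar y\beta_0=\beta_0$.
Put $u=\Psi(b,\beta_0)$.
From $b=aF(b)$ we get $\Psi(a,F(\beta))=u-u^q$.
From $F^m(b)=b\,\delta(\bar y)$ we get
\[
u^{q^m}=u+\Psi(\delta(\bar y),\beta_0)=u.
\]
Thus $u\in\mathbf F_{q^m}$, and the trace of $u-u^q$ to $\Fq$ is zero.
This gives (ii), and completes the proof of Theorem 1.3 from Proposition 2.3.

\begin{remark}
The formula (3.3.1) makes sense over any coefficient ring which is an algebra over $\BZ[1/p,e^{2\pi i/p}]$, and it commutes with base change.
Hence $\bG(R)$ and $\bG(R')$ also have the same $\ell$-modular decomposition matrices for every prime $\ell\ne p$.
\end{remark}

\section{General linear groups and groups of rank one}

The existence of a twisting pair depends only on $\bG$ over $W(k)$, where it is split.
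So in Sections 4 and 5 we assume that $\bG$ is a Chevalley group scheme over $\BZ$.

\begin{lemma}
If $H^2(G,k[\Fg^*])=0$ and $H^1(G,k[\Fg^*]\otimes\Fg)=0$, then $G$ has a twisting pair.
\end{lemma}

\begin{proof}
Since $G$ is affine and $K$ is a vector group, the map $\wh G\to G$ has a section $j$ as a morphism of varieties, with $j(1)=1$.
Put $\Phi_0(j(g)x,\beta)=\langle\beta,x\rangle$ for $g\in G$, $x\in K$.
The function
\[
\Phi_0(ab,\beta)-\Phi_0(a,b\beta)-\Phi_0(b,\beta)
\]
depends only on $\beta$ and on the images of $a,b$ in $G$.
It is a $2$-cocycle of $G$ with values in $k[\Fg^*]$, hence a coboundary.
So we can add to $\Phi_0$ a regular function on $G\times\Fg^*$ and obtain a function $\Phi$ satisfying (2.2.1).
By (2.2.2), $d\Phi$ is a $1$-cocycle of $G$ with values in $k[\Fg^*]\otimes\Fg$.
It is a coboundary, and this is (2.2.3).
\end{proof}

\para{4.2.}
Assume that $G=GL_n$ with $p$ arbitrary, or that $G=SL_2$ with $p$ odd.
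Then the $G$-modules $k[\Fg^*]$ and $\Fg$ have good filtrations ([AJ], see [J, II, 4.22]), and so does their tensor product [J, II, 4.21].
A module with a good filtration has no higher cohomology [J, II, 4.13].
Hence Lemma 4.1 applies, and Proposition 2.3 holds for $GL_n$.

The lemma applies also if $p$ is odd and the derived group of $G$ is $SL_2$.
In fact, $\Fg$ is then the direct sum of $\mathfrak{sl}_2$ and a trivial module $\Fz$, and $G/SL_2$ is a torus.

\para{4.3.}
From now on, until the end of Section 5, we assume that $p$ is odd.
Let $T\subset B=TU$ be the standard maximal torus and Borel subgroup of $G$.
Put $N=N_G(T)$ and $\CW=N/T$.
For a root $\alpha$, let $x_\alpha$ be the corresponding one parameter subgroup, $e_\alpha\in\Fg$ the root vector, and $h_\alpha\in\Ft$ the differential of the coroot.
We have $h_\alpha\ne0$, since $\alpha(h_\alpha)=2$.
We identify $\Ft^*$ with the zero weight space in $\Fg^*$, and denote by $e_\alpha^*\in\Fg^*$ a vector of weight $\alpha$.
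The annihilator of $\Fu=\operatorname{Lie}U$ is
\[
\Fu^\perp=\Ft^*\oplus\bigoplus_{\alpha>0}ke_\alpha^*.
\]
The projection $\Fu^\perp\to\Ft^*$, $\beta\mapsto\beta|_\Ft$, is $B$-invariant.

The Teichm\"uller map $k^*\to W_2(k)^*$ gives a torus $T^\natural\subset\wh G$ which maps isomorphically onto $T$.
Let $N^\natural$ be the subgroup of $\wh G$ generated by $T^\natural$ and the $\BZ$-points of $N$.
Since $p$ is odd, $-1$ is a Teichm\"uller element, and so the $\BZ$-points of $T$ lie in $T^\natural$.
Hence $N^\natural$ maps isomorphically onto $N$, and $\wt N=K\rtimes N^\natural$.
Let $B^\natural$ be the product of $T^\natural$ and the group of $W_2(k)$-points of $U$.
Then $\wt B=KB^\natural$ and $K\cap B^\natural=\ve(\Fu)$.

We define a cocycle $\vf_N$ for $(N,\Ft^*)$ and a cocycle $\vf_B$ for $(B,\Fu^\perp)$ by the same formula
\[
(xa,\beta)\mapsto\langle a\beta,x\rangle\qquad(x\in K,\ a\in N^\natural\text{ or }a\in B^\natural).
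\]
The function $\vf_B$ is well defined since $\Fu^\perp$ kills $\Fu$.
It is regular since $\wt B\simeq\ve(\mathfrak b^-)\times B^\natural$ as a variety, where $\mathfrak b^-$ is the opposite Borel subalgebra.
The two cocycles agree on $\wt T\times\Ft^*$, and the differential of $\vf_N(a,\cdot)$ on $\Ft^*$ is zero.

\begin{lemma}
Assume that the derived group of $G$ is $SL_2$.
Then there exist a twisting pair $(\Phi,\xi)$ and a function $h\in k[\Fu^\perp]$ such that
\begin{enumerate}
\item $\Phi=\vf_N$ on $\wt N\times\Ft^*$,
\item the $\Ft$-component of $\xi(\tau)$ is zero for any $\tau\in\Ft^*$,
\item $\Phi=\vf_B+\partial h$ on $\wt B\times\Fu^\perp$, and $h=0$ on $\Ft^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from any twisting pair, which exists by 4.2.
As $|\CW|=2$ is prime to $p$, the group $N$ is linearly reductive.
Hence $\Phi-\vf_N=\partial f$ on $\wt N\times\Ft^*$ for some $f\in k[\Ft^*]$.
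Extend $f$ to $\Fg^*$, and replace $(\Phi,\xi)$ by $(\Phi-\partial f,\xi-df)$.
Then (i) holds.

The $\Ft$-component of $\xi|_{\Ft^*}$ is the pull-back of the $1$-form $\xi$ to $\Ft^*$.
It is $\CW$-invariant by (i) and (2.2.3).
Take a basis $z_1,\dots,z_l$ of $\Fz$, and let $\alpha$ be the positive root.
Then $z_1,\dots,z_l,h_\alpha$ are coordinates on $\Ft^*$, and any $\CW$-invariant $1$-form is a combination of $dz_i$ and $d(h_\alpha^2)$ with coefficients in $k[z_1,\dots,z_l,h_\alpha^2]$.
The functions $z_i$ and $h_\alpha^2$ are restrictions of $G$-invariant polynomials on $\Fg^*$.
So we can subtract a $G$-invariant $1$-form from $\xi$ and obtain (ii).
This does not affect (2.2.3).

Finally, $\Phi-\vf_B$ is a $1$-cocycle of $B$ with values in $k[\Fu^\perp]$.
Since $T$ is linearly reductive, there exists $h\in k[\Fu^\perp]$ such that $\eta=\Phi-\vf_B-\partial h$ vanishes on $T\times\Fu^\perp$.
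Then $\eta(tut\iv,t\beta)=\eta(u,\beta)$ for $t\in T$, $u\in U$.
Taking $t=\alpha^\vee(z)$ and letting $z\to0$, we find $\eta(u,\beta)=\eta(1,\beta|_\Ft)=0$.
Hence $\eta=0$.
Subtracting from $h$ the $B$-invariant function $\beta\mapsto h(\beta|_\Ft)$, we get (iii).
\end{proof}

\section{Proof of Proposition 2.3}

\para{5.1.}
Assume that $p$ is odd, and that $G$ has no factor of type $G_2$ if $p=3$.
We first reduce to the case where the derived group is simply connected.
Choose a central extension $G_1\to G$ of Chevalley groups whose kernel $Z$ is a torus, such that the derived group of $G_1$ is simply connected.
Then $\Fg^*\subset\Fg_1^*$, and $\wh G=\wh G_1/\wh Z$ with $\wh Z=Z^\natural\times\ve(\operatorname{Lie}Z)$.

Let $(\Phi_1,\xi_1)$ be a twisting pair for $G_1$.
For $\beta\in\Fg^*$, the map $\Phi_1(\cdot,\beta):\wh Z\to k$ is a homomorphism.
It is trivial on the torus $Z^\natural$, and it is trivial on $\ve(\operatorname{Lie}Z)$ since $\beta$ kills $\operatorname{Lie}Z$.
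So $\Phi_1$ induces a cocycle for $(G,\Fg^*)$.
Together with the image of $\xi_1$ in $\Fg$, it forms a twisting pair.

Thus we assume that the derived group of $G$ is simply connected.
Then we have
\par\medskip\noindent
(5.1.1) \ $h_\alpha$ and $h_\gamma$ are linearly independent for any roots $\gamma\ne\pm\alpha$.
\par\medskip\noindent
In fact, the coroots in the plane spanned by $\alpha^\vee,\gamma^\vee$ form a root system of rank $2$, which generates a direct summand of the cocharacter lattice.
The index in this summand of the lattice generated by $\alpha^\vee,\gamma^\vee$ is $1$ or $2$, or possibly $3$ in type $G_2$.
So it is prime to $p$.

\para{5.2.}
Let $\treg$ be the set of $\tau\in\Ft^*$ such that $\tau(h_\alpha)\ne0$ for all roots $\alpha$, and put $\grs=G\cdot\treg$.
We consider the smooth irreducible variety $X=G\times^B\Fu^\perp$, of dimension $\dim G$, and the proper map
\[
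\pi:X\to\Fg^*,\qquad(g,\beta)\mapsto g\beta.
\]
Let $\Omega\subset\Fg^*$ be the $G$-stable open subset over which the fibres of $\pi$ are finite.

For a positive root $\alpha$, let $L=L_\alpha$ be the Levi subgroup containing $T$ with roots $\pm\alpha$.
Its derived group is $SL_2$.
Write $\Fg=\Fl\oplus\Fm$, where $\Fm$ is the sum of the other root spaces, and $\Fg^*=\Fl^*\oplus\Fm^*$ accordingly.
Let $\Fl^*_0$ be the $L$-stable open set of those $\lambda\in\Fl^*$ for which the map $\Fm\to\Fm^*$, $Y\mapsto\ad^*(Y)\lambda$, is bijective.
We put
\[
\nu_\alpha:M_\alpha=G\times^L\Fl_0^*\to\Fg^*,\qquad(g,\lambda)\mapsto g\lambda.
\]
By the definition of $\Fl_0^*$, the map $\nu_\alpha$ is \'etale.

\begin{lemma}
\begin{enumerate}
\item The map $G\times^N\treg\to\Fg^*$ is an open immersion onto $\grs$, and $\grs$ is affine.
The map $G\times^T\treg\to X$ is an open immersion onto $\pi\iv(\grs)$.
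\item The complement of $\Omega$ has codimension at least $3$, and $\pi$ is finite, flat and surjective over $\Omega$.
\item Each point of codimension one of the scheme $\Fg^*$ which is not in $\grs$ belongs to the image of some $\nu_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\in\Ft^*$, the vector $\ad^*(e_\gamma)\tau$ is $\tau(h_\gamma)e_\gamma^*$ up to a non-zero scalar.
Hence $G\times^N\treg\to\Fg^*$ is \'etale, and the stabilizer of $\tau\in\treg$ has identity component $T$.
So an element of $G$ which sends one point of $\treg$ to another lies in $N$, and the map is injective.
Its source is the quotient of the affine variety $G/T\times\treg$ by $\CW$, hence is affine.

Let $\beta\in\Fu^\perp$ and $\tau=\beta|_\Ft$.
For $\gamma>0$, the action of $x_\gamma(z)$ adds a non-zero multiple of $z\,\tau(h_\gamma)$ to the coefficient of $e_\gamma^*$ in $\beta$.
Apart from this it changes only the components of greater height.
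By induction on the height we obtain
\par\medskip\noindent
(5.3.1) \ $\beta$ is $U$-conjugate to an element of $\tau+\sum ke_\gamma^*$, where $\gamma$ runs over the positive roots such that $\tau(h_\gamma)=0$.
\par\medskip\noindent
It follows that $U\times\treg$ maps bijectively onto $\{\beta\in\Fu^\perp\mid\beta|_\Ft\in\treg\}$.
This map is \'etale, so it is an isomorphism, and $G\times^T\treg$ is open in $X$.
Being finite over $\grs$, it is also closed in the irreducible variety $\pi\iv(\grs)$.
This proves (i).

The variety $X\times_{\Fg^*}X$ is the union, for $w\in\CW$, of vector bundles over the $G$-orbits in $G/B\times G/B$, with fibres $\Fu^\perp\cap w\Fu^\perp$.
Each of these bundles is irreducible of dimension $\dim G$, and it has points over $\grs\subset\Omega$.
So the inverse image of $\Fg^*-\Omega$ in $X\times_{\Fg^*}X$ has dimension at most $\dim G-1$.
If $\Omega\ne\Fg^*$, this dimension is at least $\dim(\Fg^*-\Omega)+2$, whence the first assertion of (ii).
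The map $\pi$ is proper and dominant, hence surjective.
Over $\Omega$ it is a finite map between smooth varieties of the same dimension, hence flat.

The complement of $\pi\iv(\grs)$ is the union of the irreducible divisors $X_\alpha$ $(\alpha>0)$ defined by $\beta(h_\alpha)=0$.
A point as in (iii) is the image of the generic point of some $X_\alpha$.
By (5.1.1), the conditions $\beta(h_\gamma)\ne0$ for all $\gamma\ne\pm\alpha$ define a dense open subset of $X_\alpha$.
By (5.3.1), such a $\beta$ is conjugate to an element $\lambda\in\tau+ke_\alpha^*$.
The map $Y\mapsto\ad^*(Y)\lambda$ on $\Fm$ is triangular, and its diagonal entries are non-zero multiples of the $\tau(h_\gamma)$ with $\gamma\ne\pm\alpha$.
So $\lambda\in\Fl_0^*$, and (iii) follows.
\end{proof}

\para{5.4.}
Let $\vf$ be a cocycle for $(H,\Sigma)$.
The map $\wh G\times\Sigma\to G\times^H\Sigma$ is a principal $\wt H$-bundle.
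By a \emph{section} of $\vf$ over an open subset of $G\times^H\Sigma$, we mean a regular function $s$ on its inverse image in $\wh G\times\Sigma$ such that
\begin{equation*}
\tag{5.4.1}
s(ga,\beta)=s(g,a\beta)+\vf(a,\beta)\qquad(a\in\wt H).
\end{equation*}
By descent, the sections form a torsor under the structure sheaf of $G\times^H\Sigma$.
So two sections differ by a regular function, and sections exist over any affine open subset.
Suppose that $H_1\subset H$, $\Sigma_1\subset\Sigma$, and that $G\times^{H_1}\Sigma_1\to G\times^H\Sigma$ is an open immersion.
Then the sections of $\vf$ over its image are identified, by restriction, with the global sections of the restricted cocycle.

We apply Lemma 4.4 to $L=L_\alpha$, and denote the result by $\Phi^L,\xi^L,h$.
We have $\wt L=K\wh L$, and $\Phi^L$ extends to a cocycle $\vf_L$ for $(L,\Fl^*)$, in the sense of $G$, by
\[
\vf_L(xl,\lambda)=\langle l\lambda,x\rangle+\Phi^L(l,\lambda)\qquad(x\in K,\ l\in\wh L).
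\]
Put $N_L=N\cap L$ and $B_L=B\cap L$.
Then $\vf_L=\vf_N$ on $\wt N_L\times\Ft^*$, and $\vf_L=\vf_B+\partial h$ on $\wt B_L\times(\Fl^*\cap\Fu^\perp)$.

By Lemma 5.3 (i), $\vf_N$ has a section $s$ over $G\times^N\treg=\grs$.
It is a function on $\wh G\times\treg$.
It extends uniquely to a section $s_B$ of $\vf_B$ over the dense open subset $G\times^T\treg$ of $X$.
In the same way, it extends uniquely to a section $s_L$ of $\vf_L$ over the dense open subset $G\times^{N_L}\treg$ of $M_\alpha$.

\begin{lemma}
One can choose $s$ so that $s_B$ extends to a section over $\pi\iv(\Omega)$, and $s_L$ extends to a section over $\nu_\alpha\iv(\Omega)$ for every $\alpha>0$.
\end{lemma}

\begin{proof}
We start from any $s$.
Let $\Omega_1$ be an affine open subset of $\Omega$, and $M_1$ an affine open subset of $\nu_\alpha\iv(\Omega_1)$.
Choose a section $s_1$ of $\vf_B$ over the affine variety $\pi\iv(\Omega_1)$, and a section $s_2$ of $\vf_L$ over $M_1$.
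Then $f=s_B-s_1$ is a rational function on $\pi\iv(\Omega_1)$, regular over $\grs$, and $f'=s_L-s_2$ is a rational function on $M_1$.
The variety $M_1'=M_1\times_{\Fg^*}X$ is smooth, and it is finite and flat over $M_1$.
We claim that
\par\medskip\noindent
(5.5.1) \ the function $f-f'$ is regular on $M_1'$.
\par\medskip
Put $\Fv=\Fl_0^*\cap\Fu^\perp$ and $Q=G\times^{B_L}\Fv$.
The natural map $Q\to M_\alpha$ is proper.
For each $w\in\CW$ such that $w\iv(\alpha)>0$, choose a representative $n_w\in N^\natural$, and consider the map
\[
Q\to X,\qquad(g,\lambda)\mapsto(gn_w,n_w\iv\lambda).
\]
These give proper maps $\kappa_w:Q\to M_\alpha\times_{\Fg^*}X$.By Lemma 5.3 (i), their images cover the part lying over $G\times^{N_L}\treg$.
This part is dense in $M_1'$ by flatness, so the images cover $M_1'$.
As $M_1'$ is normal, it suffices to show that $\kappa_w^*(f-f')$ is regular on $\kappa_w\iv(M_1')$ for each $w$.

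Since $w\iv(\alpha)>0$, conjugation by $n_w\iv$ sends the subgroup $B_L^\natural$ of $\wh L$ into $B^\natural$.
Hence $\vf_B(n_w\iv an_w,n_w\iv\lambda)=\vf_B(a,\lambda)$ for $a\in\wt B_L$, $\lambda\in\Fv$.
It follows that the two functions
\begin{equation*}
\tag{5.5.2}
(g,\lambda)\mapsto s_1(gn_w,n_w\iv\lambda),\qquad(g,\lambda)\mapsto s_2(g,\lambda)+h(\lambda)
\end{equation*}
are both sections, over $\kappa_w\iv(M_1')$, of the restriction of $\vf_B$ to $(B_L,\Fv)$.
If we replace $s_1,s_2$ by $s_B,s_L$ in (5.5.2), we get two sections over the dense open subset $G\times^T\treg$ of $Q$.
Both of them restrict to $s$ on $\wh G\times\treg$, because $\vf_N(n_w,\cdot)=0$ and $h|_{\Ft^*}=0$.
So they coincide.
Therefore $\kappa_w^*(f-f')$ is the difference of the two functions in (5.5.2), which is regular.
This proves (5.5.1).

By Lemma 5.3 (ii), the sheaf $\mathcal E=\pi_*\CO_X/\CO_{\Fg^*}$ is locally free on $\Omega$.
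Let $\bar f$ be the section of $\mathcal E$ over $\Omega_1\cap\grs$ defined by $f$.
Since $f'$ comes from $M_1$, the section $\nu_\alpha^*\bar f$ is also defined by $f-f'$, and it is regular on $M_1$ by (5.5.1).
The maps $\nu_\alpha$ are \'etale.
So, by Lemma 5.3 (iii), $\bar f$ is regular at all the points of codimension one of $\Omega_1$, hence on the whole of $\Omega_1$.
As $\Omega_1$ is affine, $\bar f$ lifts to a regular function on $\pi\iv(\Omega_1)$.
Thus there is a regular function $f_1$ on $\Omega_1\cap\grs$ such that $f-\pi^*f_1$ is regular on $\pi\iv(\Omega_1)$.

Now let $\Omega_1$ run over an affine covering of $\Omega$.
On the intersection of two members, the difference of the functions $f_1$ has a regular pull-back under $\pi$, hence is regular.
These differences form a \v Cech $1$-cocycle on $\Omega$.
Since $\Omega$ is the complement of a closed subset of codimension at least $3$ in an affine space, we have $H^1(\Omega,\CO)=0$.
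So there is a regular function $f_0$ on $\grs$ such that $f_0-f_1$ is regular on each $\Omega_1$.

We replace $s$ by $s-f_0$.
Then each $f$ becomes regular, that is, $s_B$ extends over $\pi\iv(\Omega)$.
By (5.5.1), each $f'$ is then regular on $M_1'$, hence on $M_1$.
So $s_L$ extends over $\nu_\alpha\iv(\Omega)$.
\end{proof}

\para{5.6.}
We fix $s$ as in Lemma 5.5, and define a function $\Phi$ on $\wh G\times\grs$ by
\begin{equation*}
\tag{5.6.1}
\Phi(a,g\tau)=s(ag,\tau)-s(g,\tau)\qquad(a,g\in\wh G,\ \tau\in\treg).
\end{equation*}
By (5.4.1) it is well defined and regular.
It satisfies the first identity in (2.2.1).
For $x\in K$ we have $\Phi(x,g\tau)=\langle\tau,g\iv xg\rangle=\langle g\tau,x\rangle$.
Thus $\Phi$ is a cocycle for $(G,\grs)$.

The formula (5.6.1) remains true if $s$ is replaced by $s_B$ or $s_L$, and $\tau$ by an element of $B\cdot\treg$ or $L\cdot\treg$, respectively.
The formula with $s_B$ shows that the pull-back of $\Phi$ to $\wh G\times\pi\iv(\Omega)$ is regular.
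By normality and Lemma 5.3 (ii), $\Phi$ is regular on $\wh G\times\Omega$, and then on $\wh G\times\Fg^*$.
So $\Phi$ is a cocycle for $(G,\Fg^*)$.

\para{5.7.}
Next we define $\xi$ on $\grs$.
Write $\Fg=\Ft\oplus\Fn$, where $\Fn$ is the sum of all the root spaces.
By (2.2.2), the restriction of $d\Phi$ to $N\times\treg$ is a $1$-cocycle of $N$ with values in $k[\treg]\otimes\Fg$.
We show that it is a coboundary.

Put $s^0(\tau)=s(1,\tau)$.
By (5.4.1) and (5.6.1), we have $\Phi=\vf_N+\partial s^0$ on $\wt N\times\treg$.
Since $\vf_N$ has zero differential, the $\Ft$-component of our cocycle is the coboundary of $ds^0$.
The $\Fn$-component is also a coboundary.
Indeed, $k[\treg]\otimes\Fn$ has no non-zero $T$-fixed vectors, and so $H^1(N,k[\treg]\otimes\Fn)=0$.

Hence there is a morphism $\xi_0:\treg\to\Fg$, with $\Ft$-component $ds^0$, such that
\[
d\Phi(n,\tau)=\Ad(n)\iv\xi_0(n\tau)-\xi_0(\tau)\qquad(n\in N,\ \tau\in\treg).
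\]
In view of (2.2.2), the formula
\[
\xi(g\tau)=\Ad(g)\bigl(\xi_0(\tau)+d\Phi(g,\tau)\bigr)
\]
defines a morphism $\xi:\grs=G\times^N\treg\to\Fg$, and (2.2.3) holds for $\beta\in\grs$.

\para{5.8.}
It remains to prove that $\xi$ has no poles.
Let $L=L_\alpha$, and write the restriction of $\xi$ to $L\cdot\treg$ as $\xi_\Fl+\xi_\Fm$, according to $\Fg=\Fl\oplus\Fm$.

Choose $t$ in the connected center of $L$ such that $\gamma(t)\ne1$ for all roots $\gamma\ne\pm\alpha$.
Then $t$ acts trivially on $\Fl^*$, and $\Ad(t)\iv-1$ is invertible on $\Fm$.
By (2.2.3), $(\Ad(t)\iv-1)\xi_\Fm(\lambda)$ is the $\Fm$-component of $d\Phi(t,\lambda)$.
Hence $\xi_\Fm$ is regular on $\Fl^*$, by 5.6.

Put $s_L^0(\lambda)=s_L(1,\lambda)$.
This function is regular on $\Fl_0^*\cap\Omega$ by Lemma 5.5, and it extends $s^0$.
The formula (5.6.1) with $s_L$ gives $\Phi=\Phi^L+\partial s_L^0$ on $\wh L\times L\cdot\treg$.
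Comparing (2.2.3) for $G$ and for $L$, we see that
\[
\zeta=\xi_\Fl-\xi^L-ds_L^0
\]
is an $L$-equivariant map $L\cdot\treg\to\Fl$.
For $\tau\in\treg$, the vector $\zeta(\tau)$ is fixed by $T$, so it lies in $\Ft$.
But its $\Ft$-component is zero, by 5.7 and Lemma 4.4 (ii).
Hence $\zeta=0$, and $\xi_\Fl$ is regular on $\Fl_0^*\cap\Omega$.

Thus the restriction of $\xi$ to $\Fl^*$ is regular on $\Fl_0^*\cap\Omega$.
Since
\[
\xi(g\lambda)=\Ad(g)\bigl(\xi(\lambda)+d\Phi(g,\lambda)\bigr),
\]
the map $\xi\circ\nu_\alpha$ is regular on $\nu_\alpha\iv(\Omega)$.
By Lemma 5.3 (ii), (iii), $\xi$ is regular at all the points of codimension one of $\Fg^*$, hence on $\Fg^*$.
The identity (2.2.3) extends to $\Fg^*$ by density.
So $(\Phi,\xi)$ is a twisting pair.
Together with 4.2 this proves Proposition 2.3, and with it Theorem 1.3.

\section{Symplectic groups with even characteristic}

\para{6.1.}
We turn to Theorem 1.6.
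Let $\Pi$ be the group with generators $a,b$ and the relation $bab\iv a=1$.
For a finite group $H$, the number of homomorphisms $\Pi\to H$ is the sum of $|Z_H(x)|$ over the elements $x$ conjugate to $x\iv$.
Hence it is $|H|$ times the number of real valued irreducible characters of $H$.

Let $\bG=Sp_{2n}$ and $p=2$.
Both $\bG(\Fq[t]/t^2)$ and $\bG(W_2(\Fq))$ are extensions of $G^F$ by the $G^F$-module $\Fg^F$.
For a given homomorphism $\Pi\to G^F$, the set of its lifts to such an extension is either empty, or a principal homogeneous space under the group $Z^1(\Pi,\Fg^F)$ of $1$-cocycles.
The first extension splits, so there the set is never empty.
Thus it is enough to find one homomorphism $\Pi\to G^F$ which does not lift to $\bG(W_2(\Fq))$.

\para{6.2.}
Let $(\ ,\ )$ be the symplectic form, and let $v_1,v_2$ be standard basis vectors with $(v_1,v_2)=1$.
Let $J$ be the endomorphism which sends $v_2$ to $v_1$, and kills $v_1$ and the orthogonal complement of $v_1,v_2$.
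The transvection $u=1+J\in G^F$ has order $2$.
So $a\mapsto u$, $b\mapsto1$ defines a homomorphism $\Pi\to G^F$.

The same formula gives a lift $\tilde u=1+J\in\bG(W_2(\Fq))$, and $\tilde u^2=\ve(J)$.
For arbitrary lifts $\tilde a=\ve(Y_1)\tilde u$ and $\tilde b=\ve(Y_2)$, we have
\begin{equation*}
\tag{6.2.1}
\tilde b\tilde a\tilde b\iv\tilde a=\ve\bigl(J+(1+\Ad(u))(Y_1+Y_2)\bigr).
\end{equation*}
We define a linear form $\beta$ on $\Fg$ by
\[
\beta(Y)=(Yv_1,v_1)+(Yv_1,v_2)+(Yv_2,v_2).
\]
The bilinear form $(Y\cdot,\cdot)$ is symmetric, and $p=2$.
So this expression does not change if $v_2$ is replaced by $v_1+v_2$, that is, $\beta$ is fixed by $u$.
Hence $\beta$ vanishes on the image of $1+\Ad(u)$.
On the other hand, $\beta(J)=1$.
It follows that the element (6.2.1) is never equal to $1$.
Our homomorphism does not lift, and Theorem 1.6 follows.

\begin{thebibliography}{vdK}

\bibitem[AJ]{AJ} H.~H.~Andersen and J.~C.~Jantzen, Cohomology of induced representations for algebraic groups, Math. Ann. \textbf{269} (1984), 487--525.

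\bibitem[G]{G} M.~J.~Greenberg, Schemata over local rings, I, Ann. of Math. \textbf{73} (1961), 624--648; II, ibid. \textbf{78} (1963), 256--266.

\bibitem[H]{H} I.~Hadas, Spectral equivalence of smooth group schemes over principal ideal local rings, arXiv:2207.05830.

\bibitem[J]{J} J.~C.~Jantzen, Representations of algebraic groups, second edition, Amer. Math. Soc., 2003.

\bibitem[K]{K} N.~Kawanaka, On subfield symmetric spaces over a finite field, Osaka J. Math. \textbf{28} (1991), 759--791.

\bibitem[L1]{L1} G.~Lusztig, Green polynomials and singularities of unipotent classes, Adv. in Math. \textbf{42} (1981), 169--178.

\bibitem[L2]{L2} G.~Lusztig, $G(F_q)$-invariants in irreducible $G(F_{q^2})$-modules, Represent. Theory \textbf{4} (2000), 446--465.

\bibitem[L3]{L3} G.~Lusztig, Representations of reductive groups over finite rings, Represent. Theory \textbf{8} (2004), 1--14.

\bibitem[L4]{L4} G.~Lusztig, Character sheaves and generalizations, in ``The unity of mathematics'', Progr. Math. \textbf{244}, Birkh\"auser, 2006, 443--455.

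\bibitem[N]{N} B.~C.~Ng\^o, Le lemme fondamental pour les alg\`ebres de Lie, Publ. Math. IH\'ES \textbf{111} (2010), 1--169.

\bibitem[O]{O} U.~Onn, Representations of automorphism groups of finite $\mathfrak o$-modules of rank two, Adv. Math. \textbf{219} (2008), 2058--2085.

\bibitem[Sh]{Sh} T.~Shoji, Lusztig's conjecture for finite classical groups with even characteristic, Contemp. Math. \textbf{478} (2009), 207--236.

\bibitem[Si]{Si} P.~Singla, On representations of general linear groups over principal ideal local rings of length two, J. Algebra \textbf{324} (2010), 2543--2563.

\bibitem[St]{St} A.~Stasinski, Representations of $SL_n$ over finite local rings of length two, arXiv:1907.09878.

\bibitem[SV]{SV} A.~Stasinski and A.~Vera-Gajardo, Representations of reductive groups over finite local rings of length two, arXiv:1804.05043.

\bibitem[vdK]{vdK} W.~van der Kallen, Cohomology with Grosshans graded coefficients, in ``Invariant theory in all characteristics'', CRM Proc. Lecture Notes \textbf{35}, Amer. Math. Soc., 2004, 127--138.

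\end{thebibliography}

\end{document}
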